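\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\kinf}{K_\infty}
\newcommand{\tbt}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\LS}{L}

\begin{document}

\title{A short proof of the converse to Vign\'eras \\ for congruence manifolds}
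\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Katz and McReynolds showed that, under some restrictions on the level, a closed orientable manifold isospectral to a principal congruence hyperbolic surface is a principal congruence surface of the same level for a maximal order in the same quaternion algebra. They proved an analogue in dimension three using complex lengths. We give a short proof of both theorems. Their induction over $p$--adic congruence subgroups is replaced by one global observation: the required order is generated by the elements $c(h-1)$, where $c$ lies in the inverse of the level and $h$ runs through suitably signed generators of the group. We also avoid the commensurability theorems used in their proof. The argument allows primes of the level to ramify in the algebra, and it excludes only finitely many levels over each number field.
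\end{abstract}

\section{Introduction}

Call two closed Riemannian manifolds \textbf{isospectral} when their Laplacians have equal eigenvalues, multiplicities included. The closed orientable manifolds isospectral to $X$, taken up to isometry, form the \textbf{spectral genus} of $X$, and $X$ is \textbf{spectrally rigid} when this set contains only $X$. For hyperbolic surfaces the spectral genus is always finite \cite{McKean} and generically a point \cite{Wolpert}, but Vign\'eras \cite{Vigneras} obtained isospectral non-isometric examples from nonconjugate maximal orders of a quaternion algebra. Katz and McReynolds \cite{KM} recently proved that a change of maximal order accounts for the whole spectral genus of many principal congruence manifolds. This settled, for principal congruence covers, Reid's question \cite[Question 7.4]{Reid14} on the spectral rigidity of Hurwitz surfaces. We give a simpler proof of their theorems.

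Fix a number field $k$ with ring of integers $R$. A quaternion algebra $B$ over $k$ has \textbf{Fuchsian type} or \textbf{Kleinian type} if exactly one archimedean place $\nu_0$ is unramified in $B$, and this place is real or complex respectively. Accordingly let $(\kinf,n)$ be $(\mathbf{R},2)$ or $(\mathbf{C},3)$. Using $\nu_0$ we regard $k$ as a subfield of $\kinf$ and $B$ as a $k$--subalgebra of $\M(2,\kinf)$. Given an order $\Ocal$ of $B$ and a nonzero ideal $\afrak\subseteq R$, set
\begin{align*}
\Ocal^1(\afrak)=\{x\in 1+\afrak\Ocal : \nrd(x)=1\}.
\end{align*}
Denote its image in $\PSL(2,\kinf)$ by $\Gamma_\Ocal(\afrak)$ and the quotient $\Gamma_\Ocal(\afrak)\backslash\mathbf{H}^n$ by $X_\Ocal(\afrak)$. The \textbf{type number} $t(B)$ counts the $B^\times$--conjugacy classes of maximal orders. Our hypotheses are:
\begin{enumerate}
\item[(H1)] $B$ is a division algebra of Fuchsian or Kleinian type, and $\Ocal$ is maximal.
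\item[(H2)] Either $\afrak\mid 2$ or $\afrak^2\nmid 8$.
\item[(H3)] $\Gamma_\Ocal(\afrak)$ has no torsion.
\end{enumerate}
Hypotheses (H1) and (H3) are those of \cite{KM}. In place of (H2), that paper requires $\afrak$ to be prime to the discriminant of $B$, and each dyadic prime $\pfrak\mid\afrak$ to have $e(\pfrak\mid 2)=1$ or $v_\pfrak(\afrak)\leq e(\pfrak\mid 2)$. The dyadic requirement implies (H2). Indeed, if $\afrak^2\mid 8$, then every $\pfrak\mid\afrak$ is dyadic and $2v_\pfrak(\afrak)\leq 3e(\pfrak\mid 2)$, so $v_\pfrak(\afrak)\leq e(\pfrak\mid 2)$ in both cases. In particular (H2) always holds if $2$ is unramified in $k$. The next two statements therefore contain the main theorems of \cite{KM}.

\begin{theorem}\label{thm:A}
Suppose that \textup{(H1)--(H3)} hold and $B$ has Fuchsian type. If a closed orientable Riemannian manifold $M$ is isospectral to $X_\Ocal(\afrak)$, then $B$ has a maximal order $\Ocal'$ such that $M$ is isometric to $X_{\Ocal'}(\afrak)$. Hence $t(B)$ bounds the size of the spectral genus of $X_\Ocal(\afrak)$.
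\end{theorem}

For an oriented hyperbolic $3$--manifold $M$, let $\CL(M)$ be the set of complex lengths of its closed geodesics.

\begin{theorem}\label{thm:B}
Suppose that \textup{(H1)--(H3)} hold and $B$ has Kleinian type. A closed orientable Riemannian manifold $M$ isospectral to $X=X_\Ocal(\afrak)$ is hyperbolic. If moreover $\CL(M)\subseteq\CL(X)$, then $B$ has a maximal order $\Ocal'$ such that $M$ is isometric to $X_{\Ocal'}(\afrak)$. The same conclusion holds if $M$ is a closed orientable hyperbolic $3$--manifold whose complex length spectrum equals that of $X$.
\end{theorem}

When $t(B)=1$, the conclusion in both theorems is that $M$ is isometric to $X_\Ocal(\afrak)$. The rigidity results of \cite{KM} follow, among them the corollary below (\S\ref{sec:applications}). In part (1) the level need no longer be prime to the discriminant.

\begin{corollary}\label{cor:rigid}
The following surfaces are spectrally rigid.
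\begin{enumerate}
\item The Shimura curve $X_\Ocal(N)$, for any maximal order $\Ocal$ of an indefinite quaternion division algebra over $\mathbf{Q}$ and any integer $N>1$.
\item Any principal congruence cover of proper level of the $(2,3,7)$ triangle orbifold.
\end{enumerate}
\end{corollary}

We keep the overall plan of \cite{KM}: use traces to place $\pi_1(M)$ inside some $\Gamma_{\Ocal'}(\afrak)$, then compare volumes. The first task is carried out differently, in two respects.

The main change is the construction of $\Ocal'$. In \cite{KM} it is patched from local orders, each found by an induction on the level with separate arguments in the dyadic cases. Theorem \ref{thm:trace} below writes down generators for a suitable global order. It uses only the Cayley--Hamilton identity and the reordering of words familiar from Clifford algebras. An earlier local relative, without signs, is a theorem of N.~Katz \cite[Theorem 1]{Katz} on two dimensional $\ell$--adic representations with $\det(1-g)\equiv 0 \bmod \ell^m$; see also \cite{OW}. We do not use it.

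The second change is in the identification of the quaternion algebra of $M$. For this, \cite{KM} uses invariant trace fields, an arithmeticity criterion, and the commensurability theorems of Reid \cite{Reid92} and Chinburg, Hamilton, Long and Reid \cite{CHLR}. We borrow from the last two papers the idea of detecting ramified primes by the quadratic fields attached to geodesics. In our situation this takes only Lemmas \ref{lem:squares} and \ref{lem:length}. The results we quote are textbook facts on quaternion algebras and the spectral facts of \S\ref{sec:spectral}. No result of \cite{KM} is assumed.

\section{Quaternion algebras and orders}\label{sec:quaternion}

Our reference is \cite{MR}. Let $A$ be a quaternion algebra over $k$. We write $A^1$ for its group of norm one elements and $\Ram_f(A)$ for the set of finite primes at which it ramifies. The Cayley--Hamilton identity and its polarization read
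\begin{align}
x^2&=\trd(x)x-\nrd(x), \label{eq:CH}\\
xy+yx&=\trd(x)y+\trd(y)x+\trd(xy)-\trd(x)\trd(y). \label{eq:polar}
\end{align}
For $g,h\in A^1$ we have $h+h^{-1}=\trd(h)$, and therefore
\begin{align}\label{eq:trace}
\trd(gh)+\trd(gh^{-1})=\trd(g)\trd(h),\qquad \nrd(h-1)=2-\trd(h).
\end{align}
An \textbf{order} is an $R$--subalgebra that spans $A$ over $k$ and is finitely generated as an $R$--module. Each order lies in a maximal one. We use the following standard results \cite[Chapters 6--8 and 11]{MR}.
\begin{enumerate}
\item[(Q1)] The set of ramified places determines $A$ up to $k$--isomorphism. For each prime $\pfrak$, the completions at $\pfrak$ of any two maximal orders are conjugate under $A_\pfrak^\times$.
\item[(Q2)] (Strong approximation.) If $A$ has an unramified archimedean place, $\Ocal$ is an order and $S$ is a finite set of primes, then $\Ocal^1=\Ocal\cap A^1$ is dense in $\prod_{\pfrak\in S}\Ocal_\pfrak^1$.
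\item[(Q3)] If $A$ has Fuchsian or Kleinian type, then $\Ocal^1$ is a lattice in $\SL(2,\kinf)$, cocompact when $A$ is a division algebra. By the classical volume formula \cite[\S 11.1]{MR}, its covolume is the same for all maximal orders $\Ocal$.
\end{enumerate}
The next observation is well known; compare \cite{KSV,KM}.

\begin{lemma}\label{lem:traces}
Every $\gamma\in\Ocal^1(\afrak)$ satisfies $\trd(\gamma)\equiv 2\bmod\afrak^2$.
\end{lemma}

\begin{proof}
At each prime $\pfrak$ we can write $\afrak R_\pfrak=aR_\pfrak$ and $\gamma-1=ax$ with $x\in\Ocal_\pfrak$. Then $2-\trd(\gamma)=a^2\nrd(x)\in\afrak^2R_\pfrak$ by \eqref{eq:trace}.
\end{proof}

\section{A global trace criterion}\label{sec:criterion}

Lemma \ref{lem:traces} has the following converse, in which $A$ is any quaternion algebra over $k$.

\begin{theorem}\label{thm:trace}
Let $\afrak$ satisfy \textup{(H2)}, and let $\Delta\leq A^1$ be a finitely generated group that spans $A$ over $k$. If each $g\in\Delta$ has $\trd(g)\in\{2,-2\}+\afrak^2$, then $\Delta\subseteq\pm\Ocal^1(\afrak)$ for some maximal order $\Ocal$ of $A$.
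\end{theorem}

\begin{proof}
All congruences are modulo $\afrak^2$. Take generators of $\Delta$ and multiply each by a sign, to obtain $h_1,\dots,h_r$ with $\trd(h_i)\equiv 2$.

We claim that $\trd(h_ih_j)\equiv 2$ for all $i,j$. If not, then $\trd(h_ih_j)\equiv-2$ and $4\not\equiv 0$. By \eqref{eq:trace}, $\trd(h_ih_j^{-1})\equiv 6$. This trace is also congruent to $\pm2$, so $8\equiv 0$. Thus $\afrak\nmid 2$ and $\afrak^2\mid 8$, against (H2).

Put $x_i=h_i-1$. The claim and \eqref{eq:trace} give
\begin{align*}
\trd(x_i)&=-\nrd(x_i)=\trd(h_i)-2\equiv 0,\\
\trd(x_ix_j)&=\trd(h_ih_j)-\trd(h_i)-\trd(h_j)+2\equiv 0.
\end{align*}
List as $y_1,\dots,y_s$ the products $cx_i$, where $c$ runs through a finite generating set of the fractional ideal $\afrak^{-1}$. Then all of $\trd(y_a)$, $\nrd(y_a)$ and $\trd(y_ay_b)$ lie in $R$.

Let $\Ocal_0$ be the $R$--algebra generated by $y_1,\dots,y_s$. Modulo $R$--linear combinations of shorter words in the $y_a$, identity \eqref{eq:polar} lets us swap two adjacent letters at the cost of a sign, and \eqref{eq:CH} removes any word containing some $y_a^2$. By induction on word length, $\Ocal_0$ is spanned over $R$ by the $2^s$ words with strictly increasing indices, the empty word included.

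Since $1\in\afrak^{-1}$, the ring $\Ocal_0$ contains $h_i$ and $h_i^{-1}=\trd(h_i)-h_i$, and so contains $\Delta$. Hence it spans $A$ and is an order. Let $\Ocal\supseteq\Ocal_0$ be a maximal order. By construction $\afrak^{-1}(h_i-1)\subseteq\Ocal$, which says that $h_i\in\Ocal^1(\afrak)$ for every $i$.
\end{proof}

The following global form of an example from \cite[\S 3]{KM} shows that Theorem \ref{thm:trace} is false for every level violating (H2). We do not know whether Theorems \ref{thm:A} and \ref{thm:B} hold at these levels.

\begin{example}
Suppose that $8\in\afrak^2$ and $4\notin\afrak^2$. Let $\Delta\subseteq\M(2,k)$ be the principal congruence subgroup of level $2$ in $\SL(2,\mathbf{Z})$. Its traces are $\pm 2$ modulo $8$, hence modulo $\afrak^2$. If $\Delta\subseteq\pm\Ocal^1(\afrak)$, then Lemma \ref{lem:traces} forces $\tbt{1}{2}{0}{1}$ and $\tbt{1}{0}{2}{1}$ into $\Ocal^1(\afrak)$. Their product has trace $6$, which contradicts the same lemma.
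\end{example}

\section{Arithmetic Fuchsian and Kleinian groups}\label{sec:groups}

\subsection{Groups derived from quaternion algebras}

In this subsection $A$ has Fuchsian or Kleinian type.

\begin{lemma}\label{lem:volume}
For fixed $\afrak$, the covolume of $\Gamma_\Ocal(\afrak)$ is the same for all maximal orders $\Ocal$ of $A$.
\end{lemma}

\begin{proof}
By (Q2),
\begin{align*}
[\Ocal^1:\Ocal^1(\afrak)]=\prod_{\pfrak\mid\afrak}\left[\Ocal^1_\pfrak:\Ocal^1_\pfrak\cap(1+\afrak\Ocal_\pfrak)\right],
\end{align*}
and by (Q1) this is independent of $\Ocal$. So is the condition $-1\in\Ocal^1(\afrak)$, which is equivalent to $\afrak\mid 2$. Now apply (Q3).
\end{proof}

For $g$ in $A^1$ or $\SL(2,\mathbf{C})$, put $d(g)=\trd(g)^2-4$. Then $(g-g^{-1})^2=d(g)$.

\begin{lemma}\label{lem:squares}
Let $\Ocal$ be an order of $A$ and let $\Delta\leq\Ocal^1$ have finite index.
\begin{enumerate}
\item If $\pfrak\in\Ram_f(A)$ and $g\in A^1$, then $d(g)\notin(k_\pfrak^\times)^2$.
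\item Let $S$ be a finite set of primes disjoint from $\Ram_f(A)$, and let $c_\pfrak\in k_\pfrak^\times$ for $\pfrak\in S$. Then some $g\in\Delta$ has $d(g)\in c_\pfrak(k_\pfrak^\times)^2$ for all $\pfrak\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $d(g)=s^2$ with $s\in k_\pfrak$, then $g-g^{-1}=\pm s$ because $A_\pfrak$ is a division algebra. Taking traces gives $s=0$.

(2) By (Q2), the closure of $\Delta$ in $\prod_{\pfrak\in S}\SL(2,k_\pfrak)$ has finite index in $\prod_{\pfrak\in S}\Ocal_\pfrak^1$, so it is open. For small nonzero $s_\pfrak\in k_\pfrak$ it therefore contains the element with components
\begin{align*}
g_\pfrak=\tbt{1}{s_\pfrak}{0}{1}\tbt{1}{0}{c_\pfrak s_\pfrak}{1},\qquad\text{and}\qquad d(g_\pfrak)=c_\pfrak s_\pfrak^2(4+c_\pfrak s_\pfrak^2)\in c_\pfrak(k_\pfrak^\times)^2.
\end{align*}
Square classes are open, so any $g\in\Delta$ close enough to this element will do.
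\end{proof}

\subsection{Hyperbolic geometry}

Let $\tilde\Lambda\leq\SL(2,\kinf)$ denote the preimage of $\Lambda\leq\PSL(2,\kinf)$. Lattices conjugate under $\GL(2,\kinf)$ have isometric quotients.

An element $g\in\SL(2,\mathbf{C})$ with eigenvalues $\mu^{\pm1}$, where $|\mu|\geq 1$, has translation length $\ell(g)=2\log|\mu|$. If $|\mu|>1$, its complex length is $2\log\mu$ modulo $2\pi i$, and this determines $\tr g$ up to sign. For hyperbolic elements of $\SL(2,\mathbf{R})$ the length alone does so. In general, since $d(g)=(\mu-\mu^{-1})^2$ and $d(g)+4=(\mu+\mu^{-1})^2$, the parallelogram law gives the known formula (see \cite[Proposition 2.1]{DM})
\begin{align}\label{eq:ellipse}
|d(g)|+|d(g)+4|=4\cosh\ell(g).
\end{align}
The next lemma extracts from this all that we need in dimension three. A bar denotes complex conjugation.

\begin{lemma}\label{lem:length}
Let $k\subseteq\mathbf{C}$ be a nonreal number field with exactly one complex place, and let $E$ be the compositum of $k$ and $\bar k$. Let $g,g'\in\SL(2,\mathbf{C})$ have traces in $k$ and equal translation lengths, and put $d=d(g)$ and $d'=d(g')$. If $d\bar d$ is not a square in $E$, then $d'=\sigma(d)$ for an automorphism $\sigma$ of $k$.
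\end{lemma}

\begin{proof}
Both $|d+4|=\tr g\cdot\overline{\tr g}$ and $|d'+4|$ lie in $E$. By \eqref{eq:ellipse}, so does $e=|d'|-|d|$. From
\begin{align*}
d'\overline{d'}=d\bar d+2e|d|+e^2
\end{align*}
we get $e|d|\in E$. As $|d|\notin E$, this forces $e=0$. Thus $|d'|=|d|$, and $|d'+4|=|d+4|$ by \eqref{eq:ellipse}. These two equations give $d'=d$ or $d'=\bar d$.

Suppose that $d'=\bar d\neq d$. An embedding $k\to\mathbf{C}$ that fixes $d$ is nonreal and is not complex conjugation, so it is the identity. Hence $k=\mathbf{Q}(d)$. Since $\bar d=d'\in k$, complex conjugation is an automorphism of $k$, and we take it for $\sigma$.
\end{proof}

\section{Spectral preliminaries}\label{sec:spectral}

Write $\LS(M)$ for the set of lengths of closed geodesics of $M$. Here, as in $\CL(M)$, geodesics need not be primitive. The length spectrum and the complex length spectrum also record multiplicities.

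\begin{theorem}\label{thm:spectral}
Let $X$ be a closed orientable hyperbolic manifold of dimension $n\in\{2,3\}$, and let $M$ be a closed orientable Riemannian manifold.
\begin{enumerate}
\item If $M$ is isospectral to $X$, then $M$ is a hyperbolic $n$--manifold with the same volume as $X$ \cite{BGM,Tanno}, and $\LS(M)=\LS(X)$ \cite{Huber,Gangolli}.
\item If $M$ is a hyperbolic $n$--manifold with the same length spectrum as $X$, then it is isospectral to $X$ \cite{Huber,Kelmer}.
\end{enumerate}
\end{theorem}

\section{Proof of the main theorems}\label{sec:main}

Both theorems reduce to one statement about lattices.

\begin{proposition}\label{prop:key}
Suppose that \textup{(H1)--(H3)} hold and put $\Gamma=\Gamma_\Ocal(\afrak)$. Let $\Lambda\leq\PSL(2,\kinf)$ be a cocompact lattice satisfying
\begin{enumerate}
\item[(i)] $\tr\tilde\Lambda\subseteq\tr\tilde\Gamma$,
\item[(ii)] $\ell(\tilde\Gamma)\subseteq\ell(\tilde\Lambda)$, and
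\item[(iii)] $\Lambda$ and $\Gamma$ have equal covolume.
\end{enumerate}
Then $\Lambda$ is conjugate under $\GL(2,\kinf)$ to $\Gamma_{\Ocal'}(\afrak)$ for a maximal order $\Ocal'$ of $B$.
\end{proposition}

\begin{proof}
\emph{Step 1: the algebra spanned by $\tilde\Lambda$.} This step is classical; compare \cite{Takeuchi} and \cite[\S\S 3.2, 3.6]{MR}. Choose $g,h\in\tilde\Lambda$ of positive translation length with no common eigenvector, and put $u=g-g^{-1}$ and $v=gh-hg$. By \eqref{eq:CH} and \eqref{eq:trace},
\begin{align*}
u^2=(\tr g)^2-4,\qquad v^2=-\det v=\tr(ghg^{-1}h^{-1})-2.
\end{align*}
These scalars are nonzero by the choice of $g$ and $h$, and they lie in $k$ by (i). Since $2v=uh-hu$ and $u^2$ is scalar, $uv=-vu$. So $1,u,v,uv$ span a quaternion algebra $A$ over $k$, and they form a basis of $\M(2,\kinf)$ that is orthogonal for the trace form. Each basis element $w$ is an integral combination of elements of $\tilde\Lambda$. Hence the coordinates $\tr(\lambda w)/\tr(w^2)$ of any $\lambda\in\tilde\Lambda$ lie in $k$. Thus $\tilde\Lambda\leq A^1$ and $\tilde\Lambda$ spans $A$.

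At a real place $\tau\neq\nu_0$ the algebra $B$ is ramified, so $|\tau(\tr\lambda)|\leq 2$ for all $\lambda\in\tilde\Lambda$ by (i). Then $\tau(u^2)<0$ and $\tau(v^2)<0$, so $A$ is ramified at $\tau$. Therefore $A$ and $B$ ramify at the same archimedean places.

\emph{Step 2: the order.} The group $\tilde\Lambda$ is finitely generated, and its traces are $\pm 2$ modulo $\afrak^2$ by (i) and Lemma \ref{lem:traces}. Theorem \ref{thm:trace} gives a maximal order $\Ocal_1$ of $A$ with
\begin{align}\label{eq:inclusion}
\tilde\Lambda\subseteq\pm\Ocal_1^1(\afrak).
\end{align}
As $\Ocal_1^1$ is discrete by (Q3), the lattice $\tilde\Lambda$ has finite index in it. So Lemma \ref{lem:squares} applies to $\tilde\Lambda\leq A^1$ as well as to $\tilde\Gamma\leq B^1$.

\emph{Step 3: $\Ram_f(B)\subseteq\Ram_f(A)$.} If $\pfrak\notin\Ram_f(A)$, then Lemma \ref{lem:squares}(2) gives $\lambda\in\tilde\Lambda$ with $d(\lambda)\in(k_\pfrak^\times)^2$. By (i) we have $d(\lambda)=d(\gamma)$ for some $\gamma\in B^1$, so $\pfrak\notin\Ram_f(B)$ by Lemma \ref{lem:squares}(1).

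\emph{Step 4: $\Ram_f(B)=\Ram_f(A)$.} If $n=2$, every element of $\tilde\Gamma$ other than $\pm1$ is hyperbolic, so (ii) gives $\tr\tilde\Gamma\subseteq\tr\tilde\Lambda$. We can then repeat Step 3 with the two groups exchanged.

Let $n=3$. Let $P$ be the set of rational primes below $\Ram_f(A)$, and let $S$ be the set of primes of $k$ that lie over $P$ and do not ramify in $B$. Choose a rational prime $q\notin P$ that splits completely in $E=k\bar k$, and an embedding $\iota\colon E\to\mathbf{Q}_q$. The maps $x\mapsto\iota(x)$ and $x\mapsto\iota(\bar x)$ are distinct embeddings of $k$ into $\mathbf{Q}_q$, so they define distinct primes $\qfrak_1,\qfrak_2$ of $k$ with completion $\mathbf{Q}_q$. These lie outside $S$, and outside $\Ram_f(B)$ by Step 3.

By Lemma \ref{lem:squares}(2) there is $\gamma\in\tilde\Gamma$ such that $d=d(\gamma)$ is a nonzero square at every prime of $S\cup\{\qfrak_1\}$ and a nonsquare at $\qfrak_2$. Then $\iota(d\bar d)$ is a nonsquare in $\mathbf{Q}_q$, so $d\bar d$ is a nonsquare in $E$. By (ii) and Lemma \ref{lem:length}, some $\lambda\in\tilde\Lambda$ has $d(\lambda)=\sigma(d)$ for an automorphism $\sigma$ of $k$.

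Now let $\pfrak\in\Ram_f(A)$. By Lemma \ref{lem:squares}(1), $\sigma(d)$ is a nonsquare at $\pfrak$, so $d$ is a nonsquare at $\sigma^{-1}(\pfrak)$. Thus $\sigma^{-1}(\pfrak)$ lies over $P$ but not in $S$, which means that it ramifies in $B$. Hence $|\Ram_f(A)|\leq|\Ram_f(B)|$, and Step 3 gives equality of the two sets.

\emph{Step 5: volumes.} By Steps 1 and 4 and (Q1), there is a $k$--isomorphism $A\to B$. It extends to a $\kinf$--algebra automorphism of $\M(2,\kinf)$, which is conjugation by some $\beta\in\GL(2,\kinf)$ by the Skolem--Noether theorem. Then $\Ocal'=\beta\Ocal_1\beta^{-1}$ is a maximal order of $B$, and $\beta\Lambda\beta^{-1}\leq\Gamma_{\Ocal'}(\afrak)$ by \eqref{eq:inclusion}. The two groups have equal covolume by (iii) and Lemma \ref{lem:volume}, so they coincide.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Put $X=X_\Ocal(\afrak)$. By Theorem \ref{thm:spectral}(1), we can write $M=\Lambda\backslash\mathbf{H}^2$ with $\Lambda\leq\PSL(2,\mathbf{R})$ torsion free and cocompact, and conditions (ii) and (iii) of Proposition \ref{prop:key} hold. Condition (i) follows from $\LS(M)=\LS(X)$, since length determines trace up to sign. Hence $M$ is isometric to some $X_{\Ocal'}(\afrak)$. Conjugate maximal orders give isometric surfaces, which yields the bound $t(B)$. \qed

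\subsection{Proof of Theorem \ref{thm:B}}

By Theorem \ref{thm:spectral}(1), we can write $M=\Lambda\backslash\mathbf{H}^3$ with $\Lambda\leq\PSL(2,\mathbf{C})$ torsion free and cocompact, and again (ii) and (iii) hold. The inclusion $\CL(M)\subseteq\CL(X)$ gives (i), so Proposition \ref{prop:key} applies. Finally, if $M$ has the same complex length spectrum as $X$, then $\CL(M)=\CL(X)$, and $M$ is isospectral to $X$ by Theorem \ref{thm:spectral}(2). \qed

\section{Applications to spectral rigidity}\label{sec:applications}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
In case (1), $k=\mathbf{Q}$. In case (2), $k=\mathbf{Q}(\cos(2\pi/7))$, and the triangle group is $\Gamma_\Ocal(R)$ for a maximal order $\Ocal$ in an algebra of Fuchsian type over $k$ \cite{Elkies}. Both fields have narrow class number one, so $t(B)=1$ by \cite[\S 6.7]{MR}. In both fields $2$ is unramified, so (H2) holds. By Theorem \ref{thm:A}, it remains to check (H3).

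Suppose that $\gamma\in\Ocal^1$ has nontrivial image of finite order in $\PSL(2,\mathbf{R})$. In case (1), $2-\trd(\gamma)\in\{1,2,3\}$. In case (2) the order is $2$, $3$ or $7$, so $2-\trd(\gamma)$ is a unit, one of the inert primes $2$ and $3$, or a generator of the prime over $7$. None of these lies in the square of a proper ideal. By Lemma \ref{lem:traces}, $\gamma\notin\Ocal^1(\afrak)$ whenever $\afrak\neq R$.
\end{proof}

\end{document}
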